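\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\typea}{6\mathrm a}
\newcommand{\typeb}{6\mathrm b}

\title{Ternary glue over $D_4$ and extremal strongly $6$-modular lattices
in dimensions $28$ and $36$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the Eisenstein integers, the root lattice $D_4$ reduces modulo
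$\sqrt{-3}$ to a symplectic plane over $\F_3$. We use this plane as the
glue alphabet for two even strongly $6$-modular lattices of type $\typeb$.
The first has dimension $36$ and minimum $10$. It is extremal, and it
settles the existence problem at level $6$ in that dimension; the largest
dimension previously reached was $28$. Its minimum is computed from a
four-term norm identity and three quadrics in $\mathbb P^4(\F_3)$ without
a common point. The second lattice has dimension $28$ and minimum $8$.
Together with Teixeira's lattices of type $\typea$, it shows that both
types contain extremal lattices in each of the dimensions $4$, $12$, $20$
and $28$.
\end{abstract}

\section{Introduction}
The tetracode consists of the ternary words $(a,b,a+b,a-b)$
\cite{SPLAG}. It has a metric counterpart over the Eisenstein integers
$\EE=\Z[\omega]$: the form
\[
 \tfrac13\bigl(|z|^2+|z'|^2+|z+\omega z'|^2+|z-\bar\omega z'|^2\bigr)
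\]
on $\EE^2$ is the quadratic form of the root lattice $D_4$. If $z$ and
$z'$ range over a Hermitian lattice $T$ instead, the same expression is
the quadratic form of $T\otimes_\EE D_4$. Each of its four terms is
determined modulo $3$ by a residue modulo $\sqrt{-3}$, so conditions on
residues give lower bounds for norms. We use this to construct an extremal
lattice in dimension $36$. A cyclic code over the same residue alphabet
gives one in dimension $28$.

Let $L$ be an even positive-definite lattice with dual $L^\#$, and write
$L^{\#,d}=L^\#\cap d^{-1}L$. A lattice of level $6$ is \emph{strongly
$6$-modular} when $\sqrt d\,L^{\#,d}\cong L$ for $d=2,3,6$. Quebbemann
\cite{Q97} proved that such a lattice satisfies
\begin{equation}\label{eq:bound}
 \min L\le 2+2\lfloor\dim L/8\rfloor,
\end{equation}
and $L$ is \emph{extremal} in the case of equality. In dimensions
$4\pmod 8$ there are two types. They are distinguished by the form
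$3(x,y)\bmod 3$ on $L^{\#,3}/L$, whose determinant is a square for type
$\typea$ and a nonsquare for type $\typeb$ \cite{Table,Teixeira}.

\begin{theorem}\label{thm:main}
The lattices $M_{36}$ and $M_{28}$ defined in \eqref{eq:M36} and
\eqref{eq:M28} are even strongly $6$-modular of type $\typeb$. They have
dimensions $36$ and $28$, and
\[
 \det M_{36}=6^{18},\quad \min M_{36}=10,
 \qquad
 \det M_{28}=6^{14},\quad \min M_{28}=8 .
\]
Hence both are extremal.
\end{theorem}

Nebe's table \cite[\S2.3]{Nebe21} records extremal lattices of level $6$
up to dimension $24$, and marks all dimensions from $28$ to $48$ as open.
Teixeira \cite{Teixeira} recently constructed extremal lattices of type
$\typea$ in dimensions $20$ and $28$. The subsequent nonexistence results
of Kubischta and Teixeira \cite{KT} concern other levels. In dimensions
$4\pmod8$ the position is now as follows.
\[
\begin{array}{c|ccccc}
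 \dim L&4&12&20&28&36\\\hline
 \text{extremal minimum}&2&4&6&8&10\\
 \text{type }\typea&\text{\cite{Table}}&\text{\cite{Table}}&
   \text{\cite{Teixeira}}&\text{\cite{Teixeira}}&\text{open}\\
 \text{type }\typeb&\text{\cite{Table}}&\text{\cite{Table}}&
   \text{\cite{Table}}&M_{28}&M_{36}
\end{array}
\]
Thus an extremal strongly $6$-modular lattice exists in every dimension
$n\le36$ divisible by $4$, except possibly $n=32$. We have not been able
to decide that case, or type $\typea$ in dimension $36$.

The lattices of \cite{Teixeira} are built on a frame of copies of
$A_2(4)$, so their minimum is at most $8$ and that family is not extremal
beyond dimension $28$. We take two ideas from that paper: strong
modularity is verified by explicit similarities, and dimension $28$ is
approached through a circulant of length seven. The lattice $M_{36}$ is
closer in spirit to Quebbemann's glue construction \cite{Q84} and to the
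Hermitian tensor products of Bachoc and Nebe \cite{BN98} and Nebe
\cite{Nebe12}. Its rank-$9$ tensor factor is not new. It is the ternary
Reed--Muller analogue of a Barnes--Wall lattice; compare the
$18$-dimensional lattice with group $(C_2\times3^{1+4}{:}Sp_4(3)).C_2$ in
\cite{Catalogue}. What is new is the choice of glue in the tensor product.

The glue is defined in Section~\ref{sec:glue}. In
Section~\ref{sec:lattices} we build the two lattices and prove that they
are strongly modular. Sections~\ref{sec:bounds}--\ref{sec:minima}
determine the minima, by arguments that can be checked by hand.
Section~\ref{sec:end} describes a group of symmetries of $M_{36}$.

\section{The ternary glue}\label{sec:glue}
Put $\theta=1+2\omega=\sqrt{-3}$. Then $\EE/\theta\EE=\F_3$, and complex
conjugation acts trivially on this field. Hermitian forms are positive
definite and linear in the first variable. For a Hermitian $\EE$-lattice
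$(M,h)$ of rank $r$, write $M^\vee$ for the Hermitian dual and $\disc M$
for the determinant of a Gram matrix. Passing to an $\EE$-sublattice of
index $n$ multiplies $\disc M$ by $n$. If $M$ is integral, then
$[M^\vee:M]=(\disc M)^2$.

We regard $M$ as a real lattice through
$(x,y)=\Tr h(x,y)=2\operatorname{Re}h(x,y)$. Thus
\begin{equation}\label{eq:real}
 (x,x)=2h(x,x),\qquad M^\#=\theta^{-1}M^\vee,\qquad
 \det M=3^r(\disc M)^2 .
\end{equation}

\subsection*{The alphabet}
Let
\[
 D=\{(u,v)\in\EE^2:u\equiv v\bmod\theta\},\qquad
 h_D\bigl((u,v),(u',v')\bigr)=\tfrac13(u\bar u'+2v\bar v'),
\]
and put $N(x)=h_D(x,x)$. Set $e_c=(1,\omega^c)$ for $c=0,1,2$, and
$e_\infty=(\theta,0)$. The vectors $e_0,e_\infty$ form a basis of $D$, with
\begin{equation}\label{eq:Dgram}
 N(e_0)=N(e_\infty)=1,\qquad h_D(e_0,e_\infty)=\theta^{-1}.
\end{equation}
So $h_D$ takes values in $\theta^{-1}\EE$, the values of $N$ are integers,
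and $\disc D=2/3$. As a real lattice $D$ is $D_4$, of determinant $4$.

Let $\rho:D\to\F_3^2$ be reduction modulo $\theta$ in the basis
$e_0,e_\infty$. We call $\rho(x)$ the \emph{symbol} of $x$, and we
abbreviate the symbol $(a,b)$ to $ab$. For example, $\rho(e_c)=1c$ and
$\rho(e_\infty)=01$. By \eqref{eq:Dgram},
\begin{equation}\label{eq:symplectic}
 \theta h_D(x,x')\equiv ab'-ba'\pmod\theta
 \qquad\text{if }\rho(x)=(a,b),\ \rho(x')=(a',b').
\end{equation}

The antilinear map $\Psi(u,v)=(-2\bar v,\bar u)$ satisfies
$\Psi e_0=e_0+\theta e_\infty$ and $\Psi e_\infty=e_\infty-\theta e_0$.
Also $h_D((u',v'),\Psi(u,v))=\frac23(uv'-u'v)$. Hence $\Psi D\subseteq D$
and
\begin{equation}\label{eq:Psi}
 N(\Psi x)=2N(x),\qquad \rho(\Psi x)=\rho(x),\qquad
 h_D(D,\Psi D)\subseteq2\theta^{-1}\EE .
\end{equation}

\subsection*{The glue in dimension 36}
Let $P$ be the affine plane $\F_3^2$, and let $\RM(r)$ be the space of
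polynomial functions $P\to\F_3$ of degree at most $r$. The codes
$\RM(1)\subset\RM(2)$ are dual to each other. They have dimensions $3$ and
$6$ and minimum weights $6$ and $3$. The code $\RM(2)$ is spanned by the
indicator functions $\one_\lambda$ of the lines $\lambda\subset P$, which
are the functions $1-\varphi^2$ with $\varphi$ affine and nonconstant.

Give $\EE^P$ the form $H(z,z')=\frac13\sum_{t\in P}z_t\bar z'_t$, write
$H(z)=H(z,z)$, and put
\[
 T=\EE\one+\{\theta y:\ y\in\EE^P,\ y\bmod\theta\in\RM(2)\},
 \qquad T'=\theta T^\vee .
\]
Here $\one$ is the all-ones vector.

\begin{lemma}\label{lem:T}
The lattice $T$ is integral, $\disc T=9$, and
\begin{equation}\label{eq:Tdual}
 T^\vee=\Bigl\{y\in\EE^P:\ y\bmod\theta\in\RM(1),\
 \sum_ty_t\in3\EE\Bigr\}.
\end{equation}
One has $\theta T\subseteq T'\subseteq T$. The space $V=T/T'$, with the
symmetric form $\langle\ ,\ \rangle=H\bmod\theta$, has a basis
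$g,g',r_1,r_2,r_3$ with Gram matrix
\begin{equation}\label{eq:Vgram}
 \begin{pmatrix}0&1\\1&0\end{pmatrix}\perp(2)\perp(2)\perp(2).
\end{equation}
Complex conjugation preserves $T$, fixes $g$ and $g'$, and negates each
$r_j$.
\end{lemma}
\begin{proof}
Let $\delta_t$ be the indicator function of the point $t$. Then $T$ is
generated by $\one$, the $\theta\one_\lambda$ and the $3\delta_t$. Each
generator has $H=3$, distinct $\delta_t$ are orthogonal, and
\[
 H(\theta\one_\lambda,\one)=\theta,\quad
 H(3\delta_t,\one)=1,\quad
 H(\theta\one_\lambda,\theta\one_\mu)=|\lambda\cap\mu|,\quad
 H(\theta\one_\lambda,3\delta_t)\in\{0,\theta\}.
\]
So $T$ is integral. Its index in $\EE^P$ is $3^8\cdot3^3$, and therefore
$\disc T=3^{11}/3^9=9$.

Pairing with $3\delta_t$, with $\theta\one_\lambda$ and with $\one$ gives
the three conditions in \eqref{eq:Tdual}. The inclusion
$\RM(1)\subset\RM(2)$ gives $T'\subseteq T$, and integrality gives
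$\theta T\subseteq T'$. Moreover $[T:T']=3^9/[T^\vee:T]=3^5$.

Let $\lambda_0,\dots,\lambda_3$ be the lines through the origin. Take
$g$, $g'$ and $r_j$ to be the classes of $\one$, $3\delta_0$ and
$\theta(\one_{\lambda_0}+\one_{\lambda_j})$. The inner products above give
\eqref{eq:Vgram}. This matrix is nonsingular, so the five classes form a
basis. The last assertion follows from $\bar\theta=-\theta$.
\end{proof}

Define an endomorphism $S$ of $V$ by
\begin{equation}\label{eq:S}
 Sg=g',\quad Sg'=-g,\qquad Sr_1=0,\quad Sr_2=r_2,\quad Sr_3=-r_3 .
\end{equation}
It is self-adjoint and commutes with complex conjugation. Its graph is
the glue for $M_{36}$.

\subsection*{The glue in dimension 28}
Index coordinates by $\Z/7$, and define a circulant $C$ on $\F_3^7$ by
\[
 (Ca)_i=a_{i+2}+a_{i-2}-a_{i+3}-a_{i-3}.
\]
It is symmetric and its row sums vanish. Let $\CC$ be the code of all
words $(a_i,b_i)_{i\in\Z/7}$ over the alphabet $\F_3^2$ for which $b-Ca$
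is a constant vector. It has dimension $8$ over $\F_3$.

We also need glue at the prime $7$. Give $B=\EE^2$ the form
$h_B(f,f')=f_1\bar f'_1+2f_2\bar f'_2$, and define
\[
 \gamma:D\to B,\qquad \gamma(u,v)=(\theta u-2v,\ u-\theta v).
\]
Let $\Psi$ act on $B$ by the same formula as on $D$. Expanding both sides
shows that
\begin{equation}\label{eq:gamma}
 h_B(\gamma x,\gamma x')=15\,h_D(x,x'),\qquad \gamma\Psi=\Psi\gamma .
\end{equation}
The matrix of $\gamma$ has determinant $5$ and $[\EE^2:D]=3$, so $\gamma$
induces a bijection $D/7D\to B/7B$.

\section{The two lattices and their partial dualities}\label{sec:lattices}
For each of the two lattices we write $h$ for the Hermitian form and put
$Q(x)=h(x,x)$. The real minimum is twice the least nonzero value of $Q$.

In $T\otimes_\EE D$, with $h=H\otimes h_D$, put
\begin{equation}\label{eq:M36}
 M_{36}=\{z\otimes e_0+z'\otimes e_\infty:\ z,z'\in T,\ [z']=S[z]\},
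\end{equation}
where $[z]$ is the class of $z$ in $V$.

For $z\in D^7$ put $s(z)=\sum_iz_i$, and let $\Delta\subset D^7$ consist
of the constant vectors. Put
\begin{equation}\label{eq:M28}
 M_{28}=\{(z,f)\in D^7/\Delta\oplus B:\ \rho(z)\in\CC,\
 f\equiv\gamma s(z)\bmod7\},
\end{equation}
with the form
\[
 h\bigl((z,f),(z',f')\bigr)=\sum_ih_D(z_i,z'_i)
 -\tfrac17h_D\bigl(s(z),s(z')\bigr)+\tfrac17h_B(f,f').
\]
The two conditions and the form depend only on $z$ modulo $\Delta$. The
first two terms of $h$ give the usual form on $D^7/\Delta=A_6^\#\otimes D$.
In particular
\begin{equation}\label{eq:energy}
 7Q(z,f)=E(z)+|f_1|^2+2|f_2|^2,
\end{equation}
where
\begin{equation}\label{eq:E}
 E(z)=\sum_{i<j}N(z_i-z_j)=7\sum_iN(z_i)-N(s(z)).
\end{equation}

The next lemma is an Eisenstein version of \cite[Lemma~3.1]{Teixeira}.

\begin{lemma}\label{lem:duality}
Let $\ell$ be odd, and let $M$ be an integral Hermitian $\EE$-lattice of
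rank $2\ell$ with $\disc M=2^\ell$. Suppose that an antilinear map
$\Phi:M\to M$ satisfies $Q(\Phi x)=2Q(x)$ and $h(M,\Phi M)\subseteq2\EE$.
Then $M$ is even strongly $6$-modular of type $\typeb$, and
$\det M=6^{2\ell}$.
\end{lemma}
\begin{proof}
Evenness and the determinant follow from \eqref{eq:real}. By hypothesis
$\Phi M\subseteq2M^\vee$. Both lattices have index $2^{4\ell}$ in
$M^\vee$, because $[M^\vee:M]=[M:\Phi M]=2^{2\ell}$. Hence
$2M^\vee=\Phi M\subseteq M$.

The subgroups $M^\vee/M$ and $\theta^{-1}M/M$ of $M^\#/M$ are elementary
abelian of orders $2^{2\ell}$ and $3^{2\ell}$, so they are its Sylow
subgroups. Therefore
\[
 M^{\#,2}=\tfrac12\Phi M,\qquad M^{\#,3}=\theta^{-1}M,\qquad
 M^{\#,6}=M^\#=(2\theta)^{-1}\Phi M,
\]
and $M$ is strongly $6$-modular. Finally,
$3(x/\theta,y/\theta)=\Tr h(x,y)\equiv2h(x,y)\pmod\theta$. The ternary
form thus has determinant $2^{2\ell}\disc M\equiv-1\pmod3$, a nonsquare.
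\end{proof}

\begin{proposition}\label{prop:modular}
The lattices $M_{36}$ and $M_{28}$ are even strongly $6$-modular of type
$\typeb$, with determinants $6^{18}$ and $6^{14}$.
\end{proposition}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:duality} with $\ell=9$ and
$\ell=7$.

Let $x=z\otimes e_0+z'\otimes e_\infty$ and
$y=w\otimes e_0+w'\otimes e_\infty$ lie in $M_{36}$. By \eqref{eq:Dgram},
\begin{equation}\label{eq:h36}
 h(x,y)=H(z,w)+H(z',w')+\theta^{-1}\bigl(H(z,w')-H(z',w)\bigr).
\end{equation}
The last bracket vanishes modulo $\theta$ because $S$ is self-adjoint. So
$M_{36}$ is integral. It has index $3^5$ in $T\otimes D$, whence
\[
 \disc M_{36}=3^5\cdot9^2\cdot(2/3)^9=2^9 .
\]
Define $\Phi(z\otimes d)=\bar z\otimes\Psi d$. This map is antilinear and
doubles $Q$. By \eqref{eq:Psi} it replaces $([z],[z'])$ by
$([\bar z],[\bar z'])$. As $S$ commutes with conjugation, $\Phi$ maps
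$M_{36}$ into itself. The values $h(x,\Phi y)$ then lie in $\EE$, and by
\eqref{eq:Psi} they lie in $2\theta^{-1}\EE$. So they lie in $2\EE$.

Now let $(z,f),(z',f')\in M_{28}$, and let $h$ denote their inner
product. Then $7\theta h\in\EE$. By \eqref{eq:gamma},
\[
 7\theta h\equiv14\,\theta h_D\bigl(s(z),s(z')\bigr)\equiv0\pmod7 .
\]
Write $\rho(z)=(a,b)$ and $\rho(z')=(a',b')$, where $b-Ca$ and $b'-Ca'$
have the constant values $c$ and $c'$. Then $\sum b_i=c$ and
$\sum b'_i=c'$. By \eqref{eq:symplectic},
\[
 7\theta h\equiv a\cdot b'-b\cdot a'-c'\sum a_i+c\sum a'_i
 =a\cdot Ca'-Ca\cdot a'=0\pmod\theta .
\]
So $M_{28}$ is integral. The two summands in \eqref{eq:M28} have
discriminants $7^{-2}(2/3)^6$ and $2/7^2$, and $M_{28}$ has index
$3^6\cdot7^4$ in their sum. Hence $\disc M_{28}=2^7$.

Let $\Phi$ apply $\Psi$ to every $z_i$ and to $f$. It doubles $Q$, and it
maps $M_{28}$ into itself by \eqref{eq:Psi} and \eqref{eq:gamma}. Since
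$h_B(B,\Psi B)\subseteq2\EE$, the values $h(x,\Phi y)$ lie in
$\EE\cap2(7\theta)^{-1}\EE=2\EE$.
\end{proof}

\section{Elementary norm bounds}\label{sec:bounds}
For $x=z\otimes e_0+z'\otimes e_\infty$ the identity from the
introduction reads
\begin{equation}\label{eq:tetra}
 3Q(x)=H(z)+H(z')+H(z+\omega z')+H(z-\bar\omega z').
\end{equation}
It follows from \eqref{eq:h36} and $\bar\omega-\omega=3/\theta$. The terms
on the right are bounded by the next lemma.

\begin{lemma}\label{lem:Tmin}
Every nonzero $z\in T$ has $H(z)\ge3$, and every nonzero $z\in T'$ has
$H(z)\ge6$.
\end{lemma}
\begin{proof}
If $z\in T$ is nonzero modulo $\theta$, then all nine of its entries are
nonzero, and $H(z)\ge3$. Otherwise $z=\theta y$ with
$y\bmod\theta\in\RM(2)$, and $H(z)=\sum|y_t|^2$. Either $y$ has at least
three nonzero entries or it is divisible by $\theta$. In both cases
$H(z)\ge3$.

Let $z=\theta y$ with $0\ne y\in T^\vee$. If $y$ is nonzero modulo
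$\theta$, it has at least six nonzero entries by \eqref{eq:Tdual}.
Otherwise $y=\theta y'$ with $\sum y'_t\equiv0\pmod\theta$. This excludes
$\sum|y'_t|^2=1$, so $H(z)=3\sum|y'_t|^2\ge6$.
\end{proof}

For dimension $28$ we need some geometry of $D$. The vectors with $N=1$
are the \emph{roots} $\pm\omega^ke_c$, where $c\in\{0,1,2,\infty\}$. The
vectors with $N=2$ are $\pm\omega^k(-2,\omega^c)$ and
$\pm\omega^k(0,\theta)$. Each nonzero symbol is therefore carried by
exactly one $\omega$-orbit of roots and one $\omega$-orbit of vectors with
$N=2$. We call $N(p-p')$ the \emph{gap} between $p,p'\in D$. The gap
between points with equal symbols is divisible by $3$.

\begin{lemma}\label{lem:gaps}
\begin{enumerate}
\item[(i)] If $d,d'$ are roots with linearly independent symbols, then
$N(d-\omega^kd')$ takes each of the values $1,2,3$ once as $k$ runs modulo
$3$.
\item[(ii)] Suppose that the symbols of three points form an affine line.
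If two of their gaps are $1$, then the third is $1$ or $4$.
\item[(iii)] If $p_1,\dots,p_4$ have all gaps equal to $1$, then
$\rho(p_1+p_2)\ne\rho(p_3+p_4)$.
\item[(iv)] No five points of $D$ have all gaps equal to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the Eisenstein integer $\theta h_D(d,d')$ is prime to $\theta$ by
\eqref{eq:symplectic}, and its norm is at most $3$ by Cauchy--Schwarz. So
it is a unit, and $\Tr(\omega^{-k}h_D(d,d'))$ takes the values $0,\pm1$.
In (ii), the two short sides may be oriented so that they have the same
symbol. They are then $d$ and $\omega^kd$, and the third gap is
$|1+\omega^k|^2$. In (iii), $N(p_1+p_2-p_3-p_4)=2$ is not divisible by
$3$. In (iv), the differences would span a sublattice $A_4$ of $D_4$,
which is impossible since the determinants are $5$ and $4$.
\end{proof}

\section{The residue calculation at three}\label{sec:residues}
In dimension $36$ the whole calculation is the following lemma.

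\begin{lemma}[Three quadrics]\label{lem:quadrics}
Let $0\ne a\in V$.
\begin{enumerate}
\item[(i)] If $Sa\in\F_3a$, then $\langle a,a\rangle=2$.
\item[(ii)] The values $\langle a,a\rangle$, $\langle a,Sa\rangle$ and
$\langle Sa,Sa\rangle$ are not all zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The characteristic polynomial of $S$ is $(X^2+1)(X^3-X)$. So the only
eigenvectors are the $\pm r_j$, and (i) follows.

Write $a=xg+yg'+\sum a_jr_j$. By \eqref{eq:Vgram} and \eqref{eq:S},
\begin{align*}
 \langle a,a\rangle&=2(xy+a_1^2+a_2^2+a_3^2),\\
 \langle a,Sa\rangle&=x^2-y^2+2(a_2^2-a_3^2),\\
 \langle Sa,Sa\rangle&=2(-xy+a_2^2+a_3^2).
\end{align*}
If all three vanish, then
\[
 a_1^2=xy=a_2^2+a_3^2,\qquad x^2-y^2=a_2^2-a_3^2 .
\]
If $a_2$ and $a_3$ are both nonzero, this says $a_1^2=2$, which is
impossible. If exactly one of them is nonzero, then $xy=1$, so $x^2=y^2$,
whereas $a_2^2\ne a_3^2$. If both vanish, then $a_1=xy=x^2-y^2=0$ and
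$a=0$.
\end{proof}

The rest of this section concerns dimension $28$. The isometry
$\tau(u,v)=(u,\omega v)$ of $D$ acts on symbols by $(a,b)\mapsto(a,a+b)$.
Consider the following operations on $z\in D^7$:
\begin{equation}\label{eq:ops}
 z_i\mapsto z_i+d\ \ (d\in D),\quad
 z_i\mapsto\varepsilon z_i\ \ (\varepsilon\in\EE^\times),\quad
 z_i\mapsto z_{\pm i+j},\quad
 z_i\mapsto\tau z_{2i}.
\end{equation}
They preserve $E(z)$. They change $s(z)$ only by adding an element of
$7D$, multiplying by a unit, or applying $\tau$. They also preserve the
condition $\rho(z)\in\CC$. For the last operation this holds because
$a'_i=a_{2i}$ satisfies $(Ca')_i=(Ca)_{2i}+a_{2i}-\sum_ja_j$.

\begin{lemma}\label{lem:orbits}
Under \eqref{eq:ops}, every nonconstant word of $\CC$ is equivalent to one
of the words in Table~\ref{tab:words}.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{r|c|l|l|c}
 &\text{word}&\text{pattern of }a&\text{pattern of the word}&m\\\hline
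 1&21\ 00\ 00\ 11\ 11\ 00\ 00&421&421&14\\
 2&00\ 11\ 02\ 00\ 00\ 02\ 11&52&322&16\\
 3&00\ 10\ 12\ 11\ 11\ 12\ 10&61&2221&18\\
 4&00\ 11\ 22\ 01\ 01\ 22\ 11&322&2221&18\\
 5&00\ 10\ 02\ 12\ 12\ 02\ 10&43&2221&18\\
 6&00\ 11\ 20\ 00\ 00\ 10\ 22&322&31111&18\\
 7&02\ 11\ 10\ 00\ 12\ 00\ 00&43&31111&18\\
 8&22\ 20\ 22\ 00\ 11\ 20\ 10&421&22111&19\\
 9&11\ 02\ 21\ 00\ 02\ 22\ 11&322&22111&19\\
 10&00\ 12\ 01\ 02\ 01\ 02\ 21&511&22111&19\\
 11&00\ 12\ 11\ 11\ 22\ 22\ 21&331&22111&19\\
 12&01\ 12\ 00\ 11\ 20\ 10\ 12&421&211111&20\\
 13&21\ 22\ 12\ 22\ 11\ 01\ 10&331&211111&20\\
 14&00\ 10\ 12\ 01\ 02\ 21\ 20&322&1111111&21\\
 15&00\ 11\ 10\ 21\ 12\ 20\ 22&331&1111111&21
\end{array}
\]
\caption{The nonconstant words of $\CC$. A pattern lists the
multiplicities of the values that occur, and $m$ is the number of pairs of
positions with different symbols.}\label{tab:words}
\end{table}

\begin{proof}
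Up to a constant, a word is determined by the class of $a$ in
$\F_3[X]/(1+X+\dots+X^6)=\F_{729}$. Signs and cyclic shifts act as the
subgroup of order $14$ of $\F_{729}^\times$. The multipliers
$i\mapsto\pm2^ki$ act as the Galois group. The equivalence classes
therefore correspond to the orbits of multiplication by $3$ on
$\Z/52=\Z/4\times\Z/13$. There are five such orbits over each of
$\{0\},\{2\},\{1,3\}\subset\Z/4$, so fifteen in all.

The fifteen listed words lie in $\CC$. They are pairwise inequivalent,
because both patterns are invariants and no two rows agree in both.
\end{proof}

\begin{proposition}[Short lifts]\label{prop:lifts}
Let $z\in D^7$ be nonconstant, with $\rho(z)\in\CC$ and $E(z)\le20$. Then
$E(z)$ and $s(z)$ appear in a row of Table~\ref{tab:lifts}, where $s(z)$
is taken modulo $7D$ and up to units and powers of $\tau$.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{c|c|l|l}
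 E&\text{word}&s=(u,v)&n_0,\ n_1,\ n_2\\\hline
 14&1&(-3-2\omega,\ 3+\omega)&37,\ 4,\ 43\\\hline
 16&1&(1,\ 1+3\omega)&31,\ 16,\ 19\\
   &2&2(3+\omega,\ 1)&28,\ 76,\ 16\\\hline
 18&\text{constant}&(3,0)&9,\ 9,\ 9\\
   &\text{constant}&\theta(1,1)&12,\ 21,\ 3\\
   &1&(-1+2\omega,\ 1)&4,\ 7,\ 19\\
   &1&(1,-2)&13,\ 7,\ 19\\
   &1&(4,\ 1+3\omega)&73,\ 13,\ 25\\
   &3&(0,6)&108,\ 108,\ 108\\
   &4&2\theta(2,1)&84,\ 156,\ 12\\\hline
 19&1&(2,-1)&16,\ 28,\ 4\\
   &6&\theta(1,-2)&57,\ 93,\ 21\\
   &6&3(1,-1)&63,\ 117,\ 9\\\hline
 20&1&(1,1)&4,\ 7,\ 1\\
   &2&2(2,-1)&28,\ 4,\ 52\\
   &3&6(1,-1)&144,\ 36,\ 252\\
   &4&2\theta(1,2)&156,\ 228,\ 84\\
   &5&2(-3+2\omega,\ 2)&76,\ 52,\ 244\\
   &5&2(1,\ 4+3\omega)&196,\ 172,\ 112\\
   &8&(4,-5)&91,\ 31,\ 151
\end{array}
\]
\caption{The short lifts. In the last column
$n_k=|u-\theta\omega^kv|^2$ if $E\ne19$, and
$n_k=|\theta u-2\omega^kv|^2$ if $E=19$.}\label{tab:lifts}
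\end{table}

\begin{proof}
If $\rho(z)$ is constant, we may assume that $z=\theta z'$. Then
$E(z')\le6$. This forces six entries of $z'$ to coincide and the seventh
to differ from them by a root. So $E(z)=18$ and $s(z)$ is $\theta$ times a
root, which gives the two rows marked ``constant''.

Otherwise we may assume that $\rho(z)$ is a word of Table~\ref{tab:words}.
Call $E(z)-m$ the \emph{excess}; it is at most $20-m$. A pair of positions
with different symbols contributes its gap minus one to the excess. A pair
with equal symbols contributes $0$ or at least $3$. Comparison with $20-m$
shows that equal symbols have equal lifts, except possibly for a symbol
occurring twice in word $1$ or word $2$. When the symbol $00$ occurs, we
translate its lift to $0$. We may still multiply $z$ by powers of $\omega$.

\smallskip
\emph{Word $1$.} The excess is at most $6$. Let $y$ be the lift of $21$,
and let $p,p'$ be the lifts of $11$. Each of these which is not a root
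contributes at least $4$, and $p\ne p'$ contributes at least $3$. So $p$
and $p'$ are roots, and either $y$ is a root, or $N(y)=2$ and $p=p'$.

In the first case take $y=-e_2$, $p=\omega^ie_1$ and $p'=\omega^je_1$. The
six choices of $\{i,j\}$ give
\[
\begin{array}{c|cccccc}
 \{i,j\}&\{2,2\}&\{0,0\}&\{1,1\}&\{0,2\}&\{1,2\}&\{0,1\}\\\hline
 E&14&16&18&18&19&20
\end{array}
\]
with $s=(\omega^i+\omega^j)e_1-e_2$. In the second case take $p=p'=e_1$.
Then $y=\omega^k(2,-\omega^2)$, and only $k=0$ gives $E\le20$. It gives
$E=18$ and $s=(4,1+3\omega)$.

\smallskip
\emph{Word $2$.} The excess is at most $4$. Suppose that one doubled
symbol had two different lifts. Then the other doubled symbol would have
a single lift, and all gaps between different symbols would be $1$. This
contradicts Lemma~\ref{lem:gaps}(i). So $11$ and $02$ each have a single
lift. Both lifts are roots, say $e_1$ and $-\omega^ke_\infty$, and their
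gap is $1$ or $2$. These cases are $k=1$ and $k=0$. They give $E=16$,
$s=2(3+\omega,\omega)$ and $E=20$, $s=2(-2\omega,\omega)$.

\smallskip
\emph{Words $3$--$5$.} Put $p_j=z_j$ for $j=1,2,3$, so that
$s=2(p_1+p_2+p_3)$. The excess is at most $2$. Hence the gaps among the
$p_j$ are all $1$. Either the three $p_j$ are roots and $E=18$, or two are
roots, the third has $N=2$, and $E=20$.

For word $3$, the differences of the $p_j$ are unit multiples of
$e_\infty$. So the $p_j$ have the same second coordinate, which we take to
be $1$. They are then $(1,1)$, $(\omega,1)$ and $(\omega^2,1)$, with at
most one first coordinate multiplied by $-2$. Thus $s=(0,6)$ or
$s=6(-\omega^k,1)$.

For word $4$, Lemma~\ref{lem:gaps}(ii) shows that $p_1$ and $p_2$ are
roots. Take $p_1=e_1$. The gap to $p_1$ determines $p_3$ for each value of
$N(p_3)$, and then the gap to $p_3$ determines $p_2$. The results are
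\[
 (p_2,p_3)=\bigl(-\omega e_1,\ (1-\omega,0)\bigr)
 \quad\text{and}\quad
 \bigl(-\omega^2e_1,\ (0,\omega-1)\bigr).
\]

For word $5$, Lemma~\ref{lem:gaps}(i) determines the triangle
$p_1,p_2,p_3$ up to translation and powers of $\omega$. By the same lemma,
the translation is determined once we say which two vertices are roots.
The three possibilities for $(p_1,p_2,p_3)$ are
\begin{gather*}
 \bigl((-2,1),\ (\omega-1,0),\ (\omega,1)\bigr),\qquad
 \bigl((\omega^2,\omega^2),\ (0,\omega^2-1),\ (1,\omega^2)\bigr),\\
 \bigl((1,1),\ (2+\omega,0),\ (3+\omega,1)\bigr).
\end{gather*}
The last has $N(p_3)=3$ and is excluded.

\smallskip
\emph{Words $6$ and $7$.} The four nonzero entries must be roots. By
\eqref{eq:E} we have $E=28-N(s)$, so $N(s)\ge8$.

For word $6$, $s=\alpha e_1+\beta e_0$, where $\alpha$ and $\beta$ are
differences of cube roots of unity. Each is therefore zero or $\theta$
times a unit. By Lemma~\ref{lem:gaps}(i), $N(s)\ge8$ forces $N(s)=9$. Up
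to a unit, $s$ is then $\theta(e_1+\omega e_0)$ or
$\theta(e_1-\omega^2e_0)$.

For word $7$, $s=-\omega^ke_\infty+\sum_{c=0}^2\omega^{k_c}e_c$. The
squared absolute values of the two coordinates of the last sum are
$(9,0)$, $(0,9)$, $(0,0)$ or $(3,3)$. Correspondingly $N(s)$ is at most
$7$, $7$, $1$ or $6$. So this word has no short lift.

\smallskip
\emph{Words $8$--$11$.} The excess is at most $1$. By
Lemma~\ref{lem:gaps}(iv), exactly one gap is $2$ and the other gaps
between different symbols are $1$. The gap $2$ joins two symbols that
each occur once. By Lemma~\ref{lem:gaps}(ii), the third point on the line
through these two symbols does not occur in the word. This excludes words
$10$ and $11$, in which the three single symbols form a line.

In word $9$ the gap $2$ must join $21$ to $00$ or to $22$. These cases
contradict Lemma~\ref{lem:gaps}(iii), since $11+02=21+22$ and
$11+21=02+00$ respectively.

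In word $8$ the gap $2$ must join $11$ to $10$. Lift $11$ to $e_1$. By
Lemma~\ref{lem:gaps}(i), the symbols $10$, $22$ and $20$ then lift to
$e_0$, $-\omega e_1$ and $-\omega^2e_0$. This gives $E=20$ and
$s=(4,-5\omega^2)$.

\smallskip
\emph{Words $12$--$15$.} Words $12$ and $13$ would need six points with
all gaps $1$, contrary to Lemma~\ref{lem:gaps}(iv). Words $14$ and $15$
have $m>20$.

\smallskip
Units and powers of $\tau$ allow us to change the sign of $s$ and to
multiply its two coordinates by independent cube roots of unity. This
brings each sum found above to the form listed in Table~\ref{tab:lifts}.
\end{proof}

\section{The minima}\label{sec:minima}

\begin{proposition}\label{prop:min36}
Every nonzero $x\in M_{36}$ has $Q(x)\ge5$.
\end{proposition}
\begin{proof}
Write $x=z\otimes e_0+z'\otimes e_\infty$ and $a=[z]$. The four vectors on
the right of \eqref{eq:tetra} have classes
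\begin{equation}\label{eq:four}
 a,\qquad Sa,\qquad a+Sa,\qquad a-Sa .
\end{equation}
Recall that $H(w)\equiv\langle[w],[w]\rangle\pmod3$ for every $w\in T$.

Suppose that $a=0$. Then all four vectors lie in $T'$. Any two of them
determine $x$, so at least three are nonzero. By Lemma~\ref{lem:Tmin},
$3Q(x)\ge18$.

Suppose that $a\ne0$ and $Sa\in\F_3a$. Then three of the classes
\eqref{eq:four} equal $\pm a$. By Lemma~\ref{lem:quadrics}(i), the
corresponding terms are congruent to $2$ modulo $3$. They are at least $3$
by Lemma~\ref{lem:Tmin}, hence at least $5$. So $3Q(x)\ge15$.

Finally, suppose that $a$ and $Sa$ are independent. Then all four classes
are nonzero, and every term is at least $3$. By
Lemma~\ref{lem:quadrics}(ii), some class in \eqref{eq:four} is not
isotropic, and its term is at least $4$. So $3Q(x)\ge13$. Since $Q(x)$ is
an integer, $Q(x)\ge5$.
\end{proof}

\begin{proposition}\label{prop:min28}
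Every nonzero $x\in M_{28}$ has $Q(x)\ge4$.
\end{proposition}
\begin{proof}
Suppose that $x=(z,f)\ne0$ has $Q(x)\le3$. By \eqref{eq:energy},
\begin{equation}\label{eq:short}
 E(z)+|f_1|^2+2|f_2|^2\in\{7,14,21\}.
\end{equation}
If $z$ is constant, then $0\ne f\in7B$, which contradicts
\eqref{eq:short}.

If $E(z)=21$, then $f=0$ and $s(z)\in7D$. After a translation we have
$s(z)=0$, and \eqref{eq:E} gives $\sum N(z_i)=3$. So $z$ consists of four
zeros and three roots with sum zero. By Lemma~\ref{lem:orbits}, $\rho(z)$
is equivalent to word $1$. But the three nonzero symbols of that word have
nonzero sum, a contradiction.

Hence $z$ is nonconstant and $E(z)\le20$. By Proposition~\ref{prop:lifts},
after multiplying $x$ by a unit we have
\[
 f\equiv(\theta u-2\omega^kv,\ u-\theta\omega^kv)\pmod7
\]
for some $k$ and some row $(u,v)$ of Table~\ref{tab:lifts}. The norms in
$\EE$ up to $7$ are $0,1,3,4,7$. So \eqref{eq:short} imposes the following
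conditions on $f$, and hence on the entry $n_k$ of that row:
\[
\begin{array}{c|c|l|l}
 E&|f_1|^2+2|f_2|^2&\text{condition on }f&\text{condition on }n_k\\\hline
 14&0\text{ or }7&|f_2|^2\in\{0,3\}&n_k\equiv0\text{ or }3\pmod7\\
 16&5&|f_2|^2=1&n_k\equiv1\pmod7\\
 18&3&|f_2|^2\in\{0,1\}&49\mid n_k\text{ or }n_k\equiv1\pmod7\\
 19&2&f_1=0&49\mid n_k\\
 20&1&f_2=0&49\mid n_k
\end{array}
\]
The only entry of Table~\ref{tab:lifts} which satisfies its condition is
$196$. There $u-\theta v=6-10\omega$ is not divisible by $7$, so
$f_2\ne0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:modular}, both lattices are even strongly
$6$-modular of type $\typeb$, with the stated determinants. By
\eqref{eq:real} and Propositions~\ref{prop:min36} and~\ref{prop:min28},
$\min M_{36}\ge10$ and $\min M_{28}\ge8$. The reverse inequalities are
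\eqref{eq:bound}.
\end{proof}

\section{An extraspecial symmetry in dimension 36}\label{sec:end}
Let $G$ be the group of isometries of $\EE^P$ generated by the
translations of $P$ and by the multiplications by characters of $P$. It is
extraspecial of order $3^5$.

\begin{proposition}\label{prop:group}
The group $G$ preserves $T$ and acts trivially on $V$. It therefore acts
faithfully on $M_{36}$.
\end{proposition}
\begin{proof}
It suffices to show that each generator of $G$ changes each generator of
$T$ by $\theta y$, with $y$ in the lattice \eqref{eq:Tdual}.

A translation fixes $\one$. On the other generators it gives
$y=\one_\mu-\one_\lambda$ with $\mu$ parallel to $\lambda$, or
$y=\theta(\delta_t-\delta_{t'})$. Both have affine reduction and sum zero.

Let $\chi=\omega^\varphi$ be a nontrivial character. On $\one$ it gives
$y=(\chi-\one)/\theta$, which has reduction $-\varphi$ and sum $3\theta$.
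On $\theta\one_\lambda$ it gives $y=(\chi-\one)\one_\lambda$, which has
reduction zero and sum in $3\EE$. It changes $3\delta_t$ by an element of
$\theta T\subseteq T'$.
\end{proof}

This symmetry is what makes the proof in dimension $36$ short. The glue
lives in a space of dimension only five, so three quadrics can avoid a
common zero. In seven or more variables the Chevalley--Warning theorem
would force one. We have found no comparable construction in dimension
$32$, or for type $\typea$ in dimension $36$. Those two cases remain open,
and we make no claim about dimensions $40$ and above.

\end{document}
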